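# Weak Bakry–Émery curvature and BV functions on Sierpiński carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical weak Bakry–Émery estimate, proposed by Alonso Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev, fails on the Sierpiński carpet, with a gap in the exponent. We prove both parts of their accompanying conjecture for every generalized Sierpiński carpet: the heat semigroup is Hölder continuous beyond the resistance exponent, and the $L^1$ critical Besov exponent is determined by the topological Hausdorff dimension. We obtain the locality, coarea and isoperimetric inequalities of their BV theory with no curvature assumption. On diamond fractals, in contrast, the sharp estimate holds without a logarithmic correction.

## 1. Introduction

A heat semigroup $P_t$ with walk dimension $d_W$ satisfies the *weak Bakry–Émery condition* $\mathrm{wBE}(\kappa)$ if

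$$|P_tf(x)-P_tf(y)|\le C\,\frac{d(x,y)^\kappa}{t^{\kappa/d_W}}\,\|f\|_\infty\qquad\text{for all }t>0,\ x,\ y,\ f\in L^\infty .$$

This substitute for nonnegative curvature was introduced in [3]. Alonso Ruiz [1] proved it on diamond fractals with $\kappa=1$ up to a logarithmic factor, and asked whether that factor is needed. The main open case in [3] is the Sierpiński carpet.

Let $X\subset\mathbb R^d$ be an unbounded generalized Sierpiński carpet, with Hausdorff dimension $d_H$, Hausdorff measure $\mu$, and Brownian semigroup $P_t$. Its *topological Hausdorff dimension* $d_{tH}$ is the infimum of those $t$ for which $X$ has a basis of open sets whose boundaries have Hausdorff dimension at most $t-1$ [6]. Put

$$\kappa_*=\sup\{\kappa:\mathrm{wBE}(\kappa)\text{ holds}\},\qquad \kappa_0=d_W-d_H+d_{tH}-1,$$

$$W_\lambda(f,r)=r^{-\lambda-d_H}\iint_{|x-y|<r}|f(x)-f(y)|\,d\mu(x)\,d\mu(y).$$

The heat semigroup Besov class $\mathbf B^{1,\alpha}$ consists of the $f\in L^1$ with $\sup_rW_{\alpha d_W}(f,r)<\infty$ [3, §2.3]. Let $\alpha_1^*$ be the supremum of the $\alpha$ for which this class is dense in $L^1$. Let $\alpha_1^\#$ be the supremum of those for which it contains a nonconstant function. The BV theory of [3] assumes $\mathrm{wBE}(d_W(1-\alpha_1^\#))$.

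### Previous results

The results of [3] give

$$d_W-d_H\le\kappa_*\le\kappa_0,\qquad \alpha_1^*\ge (d_H-d_{tH}+1)/d_W .$$

The exponent $d_W-d_H$ comes from the Barlow–Bass theory; see also Gao–Yang [18]. The Harnack inequality gives $\kappa_*>0$.

Conjecture 5.4 of [3] asserts that $\alpha_1^*=(d_H-d_{tH}+1)/d_W$ and $\kappa_*>(d_W-d_H)_+$ for generalized carpets. Open Question 5.5 asks when $\mathrm{wBE}(\kappa_0)$ holds. For the standard carpet this value appears as a conjecture in [4, 11]. The optimal exponent is recorded as unknown in the recent paper [12].

Murugan [20] recently proved scale-invariant $p$-Poincaré inequalities on all generalized carpets for $1<p<\infty$. The BV theory requires the endpoint $p=1$.

### New results

For odd $L\ge3$ and even $M$ with $2\le M<L$, let $K_{L,M}$ be the planar carpet generated by removing the central $(L-M)\times(L-M)$ block of an $L\times L$ grid. The standard carpet is $K_{3,2}$.

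**Theorem A.** *On the unbounded standard Sierpiński carpet, and more generally on the unbounded version of every $K_{L,M}$, we have $\kappa_*<\kappa_0$.*

**Theorem B.** *On every generalized Sierpiński carpet, $\kappa_*>(d_W-d_H)_+$.*

**Theorem C.** *Let $X$ be any generalized Sierpiński carpet. Put $\lambda=d_H-d_{tH}+1$ and $\operatorname{Var}f=\liminf_{r\to0}W_\lambda(f,r)$. Then*

$$\alpha_1^*=\alpha_1^\#=\lambda/d_W,$$

*and $\mathbf B^{1,\lambda/d_W}$ is itself dense in $L^1$. Moreover, for all $f\in L^1$:*

1. $\sup_{r>0}W_\lambda(f,r)\le C\operatorname{Var}f$;
2. $\operatorname{Var}f\asymp\int_0^\infty\operatorname{Var}\mathbf 1_{\{f>t\}}\,dt$ *if* $f\ge0$;
3. $\|f\|_{d_H/(d_{tH}-1)}\le C\operatorname{Var}f$.

**Theorem D.** *Every generalized diamond fractal of [1] satisfies*

$$|P_tf(x)-P_tf(y)|\le Ct^{-1/2}d(x,y)\|f\|_\infty\qquad(t>0)$$

*with an absolute constant $C$.*

Theorems B and C prove Conjecture 5.4 of [3] for all generalized carpets. Theorems A and C show that the main assumption of the BV theory in [3] fails on the standard carpet, although its conclusions 1–3 hold there. We do not compute $\kappa_*$, and we prove Theorem A only for the stated planar family.

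The idea of Theorem A is as follows. The line $x=1/2$ meets $2^j$ squares of level $j$ of the standard carpet. The estimate $\mathrm{wBE}(\kappa_0)$ would force a unit electrical current to send at most $C2^{-j}$ through each of them. We show that the squares next to a large hole receive less than their share. This deficit recurs at every scale, so some square receives exponentially more.

## 2. Preliminaries

Let $F_1\subsetneq[0,1]^d$ be a union of $m=L^{d_H}$ grid cubes of side $1/L$. We assume the Barlow–Bass conditions of symmetry, connectedness, non-diagonality and borders included, as stated in [10, 15]. Iteration gives sets $F_n$. Put

$$K=\bigcap_nF_n,\qquad X=\bigcup_{k\ge0}L^kK,\qquad X_n=\bigcup_{k\ge0}L^kF_{n+k},$$

and normalize $\mu(K)=1$. Constants depend only on the carpet.

For $n\in\mathbb Z$, the space $X$ is a union of *$n$-cells* $Q$. These are translates of $L^{-n}K$ lying in grid cubes of side $\ell(Q)=L^{-n}$, and they overlap in null sets. Two $n$-cells are *adjacent* if their cubes share a $(d-1)$-face.

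Each cell is path connected and contains the edges of its cube. The geodesic and Euclidean metrics on $X$ are comparable. By non-diagonality, the $n$-cells containing a given point form a connected family for adjacency. Hence so do the $n$-cells meeting a given curve. This holds both in $K$ and in $X$.

We use the following results of Barlow and Bass [8, 9]; see also [10, 15].

- **(B1)** Let $d=2$. Let $R_n^{-1}$ be the least Dirichlet integral on $F_n$ of a function equal to $0$ on the left side and $1$ on the right side. Then $R_n\asymp L^{n(d_W-d_H)}$.
- **(B2)** Along a subsequence, and after linear time changes, the reflecting Brownian motions on $X_n$ converge weakly in path space to the Brownian motion $Y$ on $X$, from every starting point in $X$.
- **(B3)** The elliptic Harnack inequality holds on $X_n$ uniformly in $n$. Hence bounded harmonic functions satisfy interior Hölder estimates uniformly in $n$.
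- **(B4)** The heat kernel of $Y$ is bounded above and below by expressions $Ct^{-d_H/d_W}\exp\big(-c(|x-y|^{d_W}/t)^{1/(d_W-1)}\big)$.

The following are standard consequences of (B4) [7, 17, 19].

- **(H1)** The elliptic Harnack inequality holds on $X$, and $\|\partial_tP_t\|_{\infty\to\infty}\le C/t$.
- **(H2)** Mean exit times from balls of radius $r$ are at most $Cr^{d_W}$. Also $\mathbb P_z(\sup_{t'\le t}|Y_{t'}-z|\ge\frac14)\le C\exp(-ct^{-1/(d_W-1)})$.
- **(H3)** Suppose $\gamma=d_W-d_H>0$, and use geodesic balls. The Green function of any open $U\subset B(x,r)$ satisfies $g_U\le Cr^\gamma$. Also $g_{B(x,2r)}(x,\cdot)\ge cr^\gamma$ on $B(x,r)$.

Throughout, we use the reflection and folding method of Barlow and Bass.

## 3. Proof of Theorem A

Here $K=K_{L,M}$ and $a=M/2$. We have $d_{tH}-1=\log M/\log L$; see [6] for the standard carpet and the remark after Proposition 5.3 in general. Thus

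$$L^{\kappa_0}=M\,L^{d_W-d_H}.\tag{3.1}$$

### 3.1 Potential theory with shorted holes

A *pattern* is a locally finite family of pairwise disjoint closed squares, called *holes*. A *region* $U$ is a bounded open convex polygon, or a horizontal strip on which all data are periodic in $x$. In the latter case we work on the quotient cylinder.

A function in $H^1(U)$ is *admissible* if it is constant on $H\cap U$ for every hole $H$. An admissible $v$ is *$*$-subharmonic* if

$$\int\nabla v\cdot\nabla\phi\le0\quad\text{for every admissible }0\le\phi\in H^1_0(U).$$

Define $*$-superharmonic and $*$-harmonic functions accordingly. This is the potential theory of Brownian motion with darning [16], but we need only four elementary facts.

**(S1) Restriction.** These properties pass to subregions. Indeed, an admissible test function on a subregion stays admissible when extended by zero, because an $H^1$ function on a square that takes at most two values is constant. To pass from a cylinder to a polygon, periodize the test function.

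**(S2) Maximum principle.** If $v$ is $*$-subharmonic and $v\le t$ on $\partial U$, then $v\le t$: test with $(v-t)_+$. Also, minimizing energy gives a $*$-harmonic function with the boundary values of any given admissible function.

**(S3) Convexity.** Let $v\ge0$ be continuous on a closed rectangle and $*$-subharmonic inside. Suppose the pattern is symmetric about a midline, and $v$ vanishes on the two sides perpendicular to it. Then the maximum of $v$ on the midline is at most the mean of its maxima on the other two sides. To see this, apply (S2) to the sum of $v$ and its reflection. The same holds for a periodic strip and its midline.

**(S4) Filling holes.** Let $v$ be $*$-harmonic and $v\le0$ on certain holes. Replace each of these by any finite pattern contained in it. Then $v_+$ is $*$-subharmonic for the new pattern. Indeed, let $\phi\ge0$ be a bounded test function for the new pattern, and put $\zeta=\min(1,v_+/\varepsilon)$. Then $\phi\zeta$ is a test function for the old pattern, so $\int\zeta\,\nabla v\cdot\nabla\phi\le0$. Let $\varepsilon\to0$.

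In the lemmas below, the given functions are continuous up to the boundary.

**Lemma 3.1.** *Cut a square $S$ into triangles by its two diagonals, or by all four symmetry axes. Suppose the pattern is invariant under reflection in these lines. Let $T$ be one of the closed triangles and $e=T\cap\partial S$. If $v\ge0$ is $*$-superharmonic in $S$ and $v\ge t\ge0$ on $e$, then $v\ge t/8$ on $T$.*

*Proof.* Let $D$ be the group generated by the reflections, so $|D|\le8$. For a reflection $\sigma\in D$, let $\pi_\sigma$ be the identity on the side of its axis containing $T$, and $\sigma$ on the other side. A hole meeting the axis is $\sigma$-invariant, since holes are disjoint. So $\pi_\sigma$ maps each hole into a hole.

Let $\Pi$ be the set of compositions of the $\pi_\sigma$, including the identity. It is finite, because each member agrees on each triangle with an element of $D$. The function $g=\min_{\pi\in\Pi}v\circ\pi$ is admissible and satisfies

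$$0\le g\le v,\qquad g=v\text{ on }T,\qquad g\le g\circ\pi_\sigma .$$

Let $w$ be $*$-harmonic with boundary values $g$. Then $0\le w\le v$. Applying (S2) to $w-w\circ\sigma$ on the half of $S$ away from $T$ gives $w\le w\circ\pi_\sigma$.

Each triangle can be carried onto $T$ by successive foldings. Hence $w\circ h\le w$ on $T$ for all $h\in D$. Finally, $\sum_{h\in D}w\circ h$ is $*$-harmonic and at least $t$ on $\partial S$, so it is at least $t$ in $S$. Thus $8w\ge t$ on $T$. ∎

Let $\mathcal H_k$ be the pattern of all $\mathbb Z^2$-translates of the closed squares whose interiors are removed in forming $F_k$. It is invariant under reflection in the lines $x\in\frac12\mathbb Z$, $y\in\frac12\mathbb Z$ and $x\pm y\in\mathbb Z$. These lines cut the plane into triangles, called *chambers*. The chambers containing a given vertex form a square, its *star*, to which Lemma 3.1 applies.

**Lemma 3.2.** *Let $k\ge1$, and let $\chi\ge0$ be $*$-harmonic for $\mathcal H_k$ in $(0,2)\times(0,1)$. Then $\chi\ge c\,\chi(\frac12,\frac12)$ on $[\frac12,\frac32]\times\{\frac12\}$, with $c>0$ independent of $k$.*

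*Proof.* Let $H,H'$ be the central holes of the two unit squares, and let $t$ be the value of $\chi$ on $H$. By (S4), $\min(\chi,t)$ is $*$-superharmonic for $L^{-1}\mathcal H_{k-1}$ in $R=(0,1+a/L)\times(0,1)$.

Move each side of $R$ inward by $1/(2L)$ to obtain a closed rectangle $R^-\supset H$. It is a union of boundedly many chambers of scale $1/L$, and the stars of their vertices lie in $\overline R$. Starting in $H$, apply Lemma 3.1 from chamber to neighbouring chamber. This gives $\chi\ge ct$ on $R^-$.

Move each side of $H'$ outward by $1/(2L)$. The left side of the resulting square lies in $R^-$. Lemma 3.1, applied to this square and its diagonals, covers the rest of the segment. ∎

### 3.2 The current along a boundary

Let $u_n$ be the minimizer in (B1). Then $0\le u_n\le1$ and

$$u_n(x,y)=u_n(x,1-y)=1-u_n(1-x,y).$$

We use the following case of Stokes' formula. Let $f,g$ be $H^1$ functions on a rectangle. Suppose $f=0$ on the left side, $f=1$ on the right side, and $g$ equals constants $t^-$ and $t^+$ on the bottom and top. Then

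$$\int(f_xg_y-f_yg_x)=t^+-t^-.\tag{3.2}$$

If $g$ is admissible, $f$ need only be given outside the holes, since we may extend it into them.

The field $R_n\mathbf 1_{F_n}\nabla u_n$ is divergence free on $(0,1)\times\mathbb R$. So it equals $(\partial_y\psi_n,-\partial_x\psi_n)$ for a *stream function* $\psi_n$, which is constant on each hole and on the top and bottom sides. Normalize $\psi_n=0$ on the bottom. By (3.2) with $f=u_n$ and $g=\psi_n$, we have $\psi_n=1$ on the top. Both $u_n$ and $\psi_n$ are continuous up to the boundary, as $F_n$ is polygonal.

Since $\psi_n(1-x,y)=\psi_n(x,y)$, we may extend $\psi_n$ periodically in $x$. Formula (3.2), with $f=u_n$ and $g$ a test function, shows that $\psi_n$ is $*$-harmonic for $\mathcal H_n$ on $\{0<y<1\}$. Thus $0\le\psi_n\le1$, and $\Psi_n(y)=\max_x\psi_n(x,y)$ is nondecreasing.

The maximum principle gives $u_n\ge\frac12$ for $x\ge\frac12$. So $\partial_xu_n\ge0$ on $x=\frac12$, and

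$$y\mapsto\psi_n(\tfrac12,y)\text{ is nondecreasing.}\tag{3.3}$$

The strict inequality $\theta<1$ in the next lemma is the source of the gap in Theorem A.

**Lemma 3.3.** *There is $\theta\in(0,1)$ such that $\Psi_n(L^{-k})\le(\theta/M)^{k-1}$ for $1\le k\le n$.*

*Proof.* By monotonicity it suffices to show

$$\Psi_n(L^{-k-1}/2)\le\frac\theta M\,\Psi_n(L^{-k}/2)\qquad(0\le k\le n-2).\tag{3.4}$$

We may assume the right side is positive. Dilate by $L^{k+1}$ and divide by $\Psi_n(L^{-k}/2)$. We obtain a periodic $*$-harmonic function $\psi$ on $\{0<y<L/2\}$, with $0\le\psi\le1$ and $\psi(\cdot,0)=0$. The pattern consists of the large holes

$$[iL+a,\ iL+L-a]\times[a,\ L-a],\qquad i\in\mathbb Z,$$

and agrees elsewhere with $\mathcal H_{n-k-1}$.

Put $\beta_i=\max_x\psi(x,i/2)$ for $0\le i<M$, and put $\beta_M=1$. No large hole meets $\{y<a\}$, so (S3) shows that $(\beta_i)$ is convex. Since $\beta_0=0$, the ratio $\beta_i/i$ is nondecreasing, and $\beta_i\le i/M$. In particular, $1-\psi\ge1/M$ on the line $y=a-\frac12$.

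The rectangle $(-1,1)\times(a-\frac12,a+\frac12)$ lies in our strip and meets no large hole. Put

$$z_1=(0,a),\quad z_2=(0,a-\tfrac12),\quad z_3=(\tfrac12,a-\tfrac12),\quad z_4=(\tfrac12,a).$$

Lemma 3.1, for the chamber $z_1z_2z_3$ in the star of $z_1$, gives $1-\psi\ge1/(8M)$ on $[z_1,z_3]$. Applied to the chamber $z_1z_3z_4$ in the star of $z_4$, it then gives $1-\psi\ge1/(64M)$ on $[z_1,z_4]$.

On the strip $a-1<y<a$ consider the $*$-harmonic function

$$\chi(x,y)=1+\beta_{M-2}-\psi(x,y)-\psi(x,2a-1-y).$$

On both boundary lines it is at least $1-\psi(x,a)$. Thus $\chi\ge0$, and $\chi\ge1/(64M)$ on $[z_1,z_4]$. Lemma 3.1 in the star of $z_3$ gives $\chi(z_3)\ge1/(512M)$.

The same bound holds at every point $z_3+(iL,0)$. At most $L$ applications of Lemma 3.2 now give $\chi\ge c$ on the whole line $y=a-\frac12$. Therefore

$$2\beta_{M-1}\le1+\frac{M-2}M-c,\qquad\text{so}\qquad\beta_1\le\frac{\beta_{M-1}}{M-1}\le\frac1M-\frac c{2(M-1)} .$$

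This is (3.4). ∎

**Lemma 3.4.** *There are numbers $\varepsilon_k\to0$ with the following property. Let $n\ge k\ge2$. Let $v$ be $*$-harmonic for $\mathcal H_n$ in the unit square, with $|v|\le1$ and $v=0$ on the bottom side. Then*

$$|v(\tfrac12,L^{-k})|\le\varepsilon_kM^{-k}.$$

*Proof.* Put $p=\lfloor\sqrt k\rfloor$. On the bottom row of $L^p$ squares of side $L^{-p}$, consider

$$w(z)=\pm v(z)-\psi_{n-p}(L^pz).$$

This function is $*$-harmonic, at most $1$, and nonpositive on the top and bottom of the row.

Suppose $w\le t$ on the central $2i+1$ squares, where $t>0$ and $i\ge1$. Apply Lemma 3.1 to $t-w$ on the top and bottom triangles of the two outermost squares. It gives $w\le7t/8$ on their vertical midlines. By (S2), $w\le7t/8$ on the central $2i-1$ squares.

Hence $w\le(7/8)^{(L^p-1)/2}$ on the central square. By Lemma 3.3,

$$M^k|v(\tfrac12,L^{-k})|\le M^{p+1}\theta^{k-p-1}+M^k(7/8)^{(L^p-1)/2}.$$

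Both terms tend to zero as $k\to\infty$. ∎

### 3.3 The current concentrates

Fix $n$ and write $\psi=\psi_n$. For $j\le n$, call the $M^j$ squares of $F_j$ that meet the line $x=\frac12$ *axis squares* of level $j$. The line bisects them.

The *current* of an axis square is the increment of $\psi$ along its vertical midline. By (3.3) it is nonnegative. For $j<n$ it is the sum of the currents of the $M$ axis squares of level $j+1$ inside it. Let $b_j$ be the largest current at level $j$. Then $b_0=1$ and $b_{j+1}\ge b_j/M$.

A *stack* of level $j$ is a maximal rectangle formed by consecutive axis squares of level $j$. It contains at most $M$ squares. Its bottom and top lie on holes or on the boundary of the unit square. So $\psi$ takes constant values $t^-\le t^+$ there, and $t^+-t^-\le Mb_j$.

**Lemma 3.5.** *The oscillation of $\psi$ on any stack of level $j$ is at most $C_1b_j$.*

*Proof.* Let $e_j$ be the maximum of $\operatorname{dist}(\psi,[t^-,t^+])$ over all stacks of level $j$. Then $e_0=0$.

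Let $j<n$ and let $B$ be a stack of level $j$. The function $v=(\psi-t^+)_+$ vanishes on the top and bottom of $B$. By (3.3) it vanishes on the axis in $B$, and hence on all holes of level $j+1$ in $B$. By (S4) it is $*$-subharmonic in $B$ for $L^{-j-1}\mathcal H_{n-j-1}$.

Consider the vertical segments of $B$ at distance $iL^{-j-1}/2$ to the right of the axis, for $0\le i\le L$. By (S3), the maxima of $v$ on them form a convex sequence. It starts at $0$ and ends at most at $e_j$, so its term with $i=1$ is at most $e_j/L$. The same holds on the left. By (S2), $v\le e_j/L$ on all stacks of level $j+1$ in $B$.

The same argument applies to $(t^--\psi)_+$. Hence $e_{j+1}\le e_j/L+Mb_j$, and

$$\frac{e_{j+1}}{b_{j+1}}\le\frac ML\,\frac{e_j}{b_j}+M^2 .$$

Since $M<L$, these ratios are bounded. The oscillation is at most $2e_j+Mb_j$. ∎

The next step follows the pattern of dimension-drop arguments for harmonic measure, such as [14].

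**Proposition 3.6.** *There are $q\in\mathbb N$ and $\eta>0$, independent of $n$, such that $b_j\ge M^{-j}L^{j\eta}$ for every multiple $j\le n$ of $q$.*

*Proof.* Fix $k\ge2$ with $C_1\varepsilon_k\le1/(2M)$. Put $q=k+1$ and $N=M^q$. Suppose $j+q\le n$.

Take an axis square $Q$ of level $j$ with current $b_j$. Let $H$ be its central hole, and let $Q'$ be the axis square of level $j+1$ directly above $H$. By Lemma 3.5, we may apply Lemma 3.4 to $(\psi-\psi|_H)/(C_1b_j)$ on $Q'$, after rescaling. So the lowest axis square of level $j+q$ in $Q'$ has current at most $b_j/(2N)$.

The other $N-1$ axis squares of level $j+q$ in $Q$ carry the rest. Thus

$$b_{j+q}\ge\frac{b_j}N\cdot\frac{N-1/2}{N-1}.$$

Define $\eta$ by $L^{q\eta}=(N-\frac12)/(N-1)$ and iterate. ∎

### 3.4 From currents to the heat semigroup

Let $j\le n$ be a multiple of $q$, and choose a stack $B$ of level $j$ with $t^+-t^-\ge b_j$. Define $h$ on $B\cap F_n$ by placing a rescaled copy of $u_{n-j}$ on each square. The copies agree on common sides. So $h$ minimizes energy among functions equal to $0$ on the left side of $B$ and $1$ on the right. Its energy is at most $M/R_{n-j}$.

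Let $\omega$ be the oscillation of $u_n$ on $B\cap F_n$. The function $\phi=\min_{B\cap F_n}u_n+\omega h-u_n$ is nonpositive on the left side and nonnegative on the right side. For $\varepsilon>0$, the truncation of $h+\varepsilon\phi$ to $[0,1]$ therefore competes with $h$. Hence $\int\nabla h\cdot\nabla\phi\ge0$. Together with (3.2), this gives

$$\frac{M\omega}{R_{n-j}}\ge\int_{B\cap F_n}\nabla h\cdot\nabla u_n=\frac{t^+-t^-}{R_n}.$$

By (B1), (3.1) and Proposition 3.6,

$$\operatorname{osc}_{B\cap F_n}u_n\ge cL^{-j(\kappa_0-\eta)}.\tag{3.5}$$

Extend $u_n$ by repeated reflection in $y$. It is then harmonic for reflecting Brownian motion on $X_n\cap\{0<x<1\}$. By (B3), its restriction to $X_n\cap\{\frac18\le x\le\frac78\}$ is Hölder continuous uniformly in $n$. Extend this restriction to $f_n:\mathbb R^2\to[0,1]$ with the same Hölder bound. Pass to a subsequence along which (B2) holds and $f_n\to f$ locally uniformly.

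Letting $n\to\infty$ in (3.5), we obtain, for each multiple $j$ of $q$, points $z_j,z_j'\in K$ in one stack of level $j$ such that

$$|z_j-z_j'|\le CL^{-j},\qquad|f(z_j)-f(z_j')|\ge cL^{-j(\kappa_0-\eta)}.\tag{3.6}$$

Let $z\in K$ be within distance $1/8$ of the axis, and let $Y^n$ be the processes in (B2). Optional stopping gives

$$|f_n(z)-\mathbb E_zf_n(Y^n_t)|\le\mathbb P_z\Big(\sup_{t'\le t}|Y^n_{t'}-z|\ge\tfrac14\Big).$$

The event is closed in path space. So (B2) and (H2) give

$$|f(z)-P_tf(z)|\le C\exp(-ct^{-1/(d_W-1)}).$$

Suppose $\mathrm{wBE}(\kappa)$ holds. Fix $\varepsilon>0$ and take $t=L^{-j\varepsilon}$. For large $j$, (3.6) yields

$$cL^{-j(\kappa_0-\eta)}\le CL^{-j\kappa(1-\varepsilon/d_W)}+C\exp\big(-cL^{j\varepsilon/(d_W-1)}\big).$$

Let $j\to\infty$ and then $\varepsilon\to0$. We obtain $\kappa\le\kappa_0-\eta$, which proves Theorem A. ∎

## 4. Proof of Theorem B

Now $X$ is any generalized carpet, with its geodesic metric, and $\gamma=d_W-d_H$.

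**Lemma 4.1.** *There is $A\ge8$ such that any two points at distance $2r$ from $x$ are joined by a curve in $B(x,Ar/2)\setminus B(x,2r/A)$.*

*Proof.* Call the points $y,z$. Choose $n$ so that $n$-cells have diameter at most $r/2$ and comparable to $r$. The $n$-cells meeting geodesics from $x$ to $y$ and from $x$ to $z$ form a connected family in $B(x,3r)$.

The edges of their cubes form a 2-connected graph, because each cube graph is 2-connected and adjacent cubes share an edge. The edges meeting $B(x,L^{-n}/3)$ intersect pairwise, so they have a common vertex. If there are any, delete that vertex and all its edges. The remaining graph is connected. Together with cells containing $y$ and $z$, it contains the required curve. ∎

**Proposition 4.2.** *There is $\beta>\gamma_+$ such that every $u$ harmonic in $B(x,R)$ satisfies*

$$\operatorname{osc}_{B(x,r)}u\le C(r/R)^\beta\operatorname{osc}_{B(x,R)}u\qquad(0<r<R).$$

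*Proof.* For $\gamma\le0$ this follows from the Harnack inequality. Let $\gamma>0$ and assume $u(x)=0$. We apply Widman's hole-filling device to the Riesz measure $\nu$ of the subharmonic function $|u|$.

For open $U\Subset B(x,R)$ we have $|u|=h_U-G_U\nu$ on $U$. Here $h_U$ is the harmonic function with boundary values $|u|$, and $G_U\nu$ is the Green potential. Write $\nu(r)=\nu(B(x,r))$ and $S(r)=\max_{\overline B(x,r)}|u|$. Suppose $Ar<R$.

Taking $U=B(x,2r)$ and evaluating at $x$, we get from (H3)

$$cr^\gamma\nu(r)\le S(2r).\tag{4.1}$$

By the maximum principle, there are $y,z$ at distance $2r$ from $x$ with $|u(y)|=S(2r)$ and $u(y)u(z)\le0$. The curve of Lemma 4.1 therefore contains a zero $z'$ of $u$.

Take $U=B(x,Ar)\setminus\overline B(x,r/A)$. By Ahlfors regularity, boundedly many Harnack balls for $U$ cover the curve. Hence

$$S(2r)\le h_U(y)\le Ch_U(z')=CG_U\nu(z')\le Cr^\gamma\big(\nu(Ar)-\nu(r/A)\big).\tag{4.2}$$

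Combining (4.1) and (4.2) gives $\nu(r/A)\le\frac{C}{C+1}\nu(Ar)$. By iteration there is $\varepsilon>0$ with

$$\nu(r)\le C(r/R)^\varepsilon\,\nu(R/(2A))\qquad(r\le R/(2A)).$$

Using (4.2) and then (4.1), we find $S(2r)\le C(r/R)^{\gamma+\varepsilon}S(R/A)$ for $r\le R/(2A^2)$. For larger $r$ the assertion is trivial. ∎

To prove Theorem B, let $\|f\|_\infty\le1$ and put $\omega(r)=\operatorname{osc}_{B(x,r)}P_tf$. By (H1), (H2) and Dynkin's formula, $P_tf$ differs on $B(x,r)$ by at most $Cr^{d_W}/t$ from the harmonic function with the same boundary values. Thus

$$\omega(\delta r)\le C\delta^\beta\omega(r)+Cr^{d_W}/t\qquad(0<\delta<1).$$

Choose $\gamma_+<\kappa<\min(\beta,d_W)$, and then $\delta$ with $C\delta^\beta\le\delta^\kappa/2$. Iterating from $r=t^{1/d_W}$ and using $\omega\le2$ gives $\omega(r)\le Cr^\kappa t^{-\kappa/d_W}$ for all $r$. This is $\mathrm{wBE}(\kappa)$. ∎

## 5. Proof of Theorem C

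### 5.1 Minimal cuts and dimension

For $n\ge0$ let $G_n$ be the adjacency graph of the $n$-cells of $K$. It is connected. A *crossing* is a path in $G_n$ from a cell touching $\{x_1=0\}$ to a cell touching $\{x_1=1\}$. A *cut* is a set of vertices meeting every crossing.

Let $M_n$ be the least size of a cut. By Menger's theorem it is also the largest number of disjoint crossings. The borders provide $2^n$ disjoint straight crossings, and every crossing has at least $L^n$ cells. So

$$2^n\le M_n\le(m/L)^n.$$

Let $\Gamma$ be the symmetry group of the cube and $g=|\Gamma|$. Estimates like the next one are known for combinatorial moduli [5, 13]. We include the short proof.

**Lemma 5.1.** *Let $\xi$ be a crossing in $G_n$. The copies of its orbit $\Gamma\xi$ in any connected family of $k$-cells form a connected family of $(k+n)$-cells. Moreover, $s=\lim_n\frac{\log M_n}{n\log L}$ exists, $0<s\le d_H-1$, and $M_n\le gL^{ns}$.*

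*Proof.* The group $\Gamma$ is generated by the reflections $x_1\mapsto1-x_1$ and $x_1\leftrightarrow x_i$. The crossing passes from one closed side of each mirror to the other. So it contains a cell equal or adjacent to its mirror image. Thus $\xi\cup\sigma\xi$ is connected for each generator $\sigma$, and so $\Gamma\xi$ is connected. It touches every face, and its copies in adjacent cells are mirror images. This proves the first claim.

Take $M_k$ disjoint crossings $\xi'$ in $G_k$ and $M_n$ disjoint crossings $\xi$ in $G_n$. For each pair, the copies of $\Gamma\xi$ along $\xi'$ contain a crossing in $G_{k+n}$. Each cell is used by at most $g$ pairs. Hence $M_{k+n}\ge M_kM_n/g$. Apply Fekete's lemma to $\log(M_n/g)$. ∎

For a $k$-cell $Q$, let $Q^*$ be its cube enlarged concentrically by the factor $3$. For $n\ge k$, take the $\Gamma$-orbit of a minimum cut of $G_{n-k}$, and copy it into every $k$-cell in $Q^*$. Call the resulting set of $n$-cells $\Sigma_n(Q)$. With $C_0=3^dg$,

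$$|\Sigma_n(Q)|\le C_0M_{n-k}.$$

This set has the following property.

**Separation.** *Every path of $n$-cells from a cell meeting $Q$ to a cell not contained in $Q^*$ uses a cell of $\Sigma_n(Q)$.*

Indeed, before leaving $Q^*$, the path crosses a slab of the grid of level $k$. The folding map $x_i\mapsto\operatorname{dist}(L^kx_i,2\mathbb Z)$ sends this portion to a path in $G_{n-k}$, possibly with repeated cells, that joins two opposite faces. That path meets the symmetrized cut.

Call a finite family of cells of $K$, of any levels, *blocking* if its union meets every curve in $K$ from $\{x_1=0\}$ to $\{x_1=1\}$. The $n$-cells meeting such a curve contain a crossing. So a family is blocking if, for some $n$, every crossing in $G_n$ has a cell inside one of its members.

**Lemma 5.2.** *Every blocking family $\mathcal A$ satisfies $\sum_{Q\in\mathcal A}\ell(Q)^s\ge c_0>0$.*

*Proof.* We may assume that all members have level $|Q|\ge2$. The union of the cells of a crossing contains a curve between the two faces, so it meets some $Q\in\mathcal A$. It is not contained in $Q^*$. By separation, for large $n$ the cells of $K$ in $\bigcup_Q\Sigma_n(Q)$ form a cut. Thus

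$$M_n\le C_0\sum_{Q\in\mathcal A}M_{n-|Q|}.$$

If $C_0\sum\ell(Q)^s<1$, the same inequality holds with some $s'<s$ in place of $s$. Induction then gives $M_n\le CL^{ns'}$, a contradiction. ∎

**Proposition 5.3.** $d_{tH}=1+s$.

*Proof.* Suppose $d_{tH}<1+s$. Cover $K\cap\{x_1=0\}$ by finitely many open sets of diameter less than $1/2$ whose boundaries have zero $s$-dimensional Hausdorff measure. The union of these boundaries is compact and meets every curve in $K$ between the two faces. Covering its intersection with $K$ by cells gives blocking families with $\sum\ell(Q)^s$ arbitrarily small. This contradicts Lemma 5.2.

Conversely, fix $n\ge2$. Let $\mathcal A_1$ be a minimum cut of $G_n$. Let $\mathcal A_{i+1}$ consist of the cells of $K$ in $\bigcup_{Q\in\mathcal A_i}\Sigma_{(i+1)n}(Q)$. As above, each $\mathcal A_i$ is blocking, and $|\mathcal A_i|\le(C_0M_n)^i$.

Let $Z$ be the set of subsequential limits of points $z_i\in\bigcup\mathcal A_i$. It is compact and meets every curve in $K$ between the two faces. It lies within $CL^{-in}$ of $\bigcup\mathcal A_i$, so

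$$\dim_HZ\le\frac{\log(C_0M_n)}{n\log L}.$$

Let $Z_k$ be the closed set formed by copying $\Gamma Z$ into all $k$-cells of $X$. By folding, the components of $X\setminus Z_k$ have diameter at most $2\sqrt d\,L^{-k}$. For an open ball $B$, the union of $B$ with the components meeting $\overline B$ is open and has boundary in $Z_k$. As $B$ and $k$ vary, these sets form a basis. So $d_{tH}\le1+\dim_HZ$. Let $n\to\infty$. ∎

For $K_{L,M}$ there are $M^n$ full rows, and the $M^n$ axis cells form a cut. Hence $s=\log M/\log L$, as used in Section 3.

### 5.2 The isoperimetric inequality

For a union $E$ of $n$-cells of $K$, let $\partial E$ be the set of edges of $G_n$ between $E$ and its complement.

**Proposition 5.4.** *If $\mu(E)\le\frac12$, then $\mu(E)^{s/d_H}\le CL^{-ns}|\partial E|$.*

*Proof.* Put $\delta=1/(2m)$. Fix $N\ge1$. Let $I>0$ be the minimum of $L^{-ns}|\partial E|$ over all $n\le N$ and all unions $E$ of $n$-cells with $\delta\le\mu(E)\le1-\delta$. We first bound $I$ below independently of $N$. Let $(n,E)$ attain the minimum.

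*Step 1: covering the minority.* For a cell $Q$ of level at most $n$, let $p(Q)$ be $L^{-ns}$ times the number of edges of $\partial E$ inside $Q$. Thus $p(K)=I$. If the density of $E$ in $Q$ lies in $[\delta,1-\delta]$, then rescaling and minimality give $p(Q)\ge I\ell(Q)^s$.

In any such cell $Q$, of any density, choose one of $E$ and its complement that has density at most $1/2$, and call it the *minority*. Let $\mathcal B(Q)$ be the family of maximal subcells of $Q$ in which this set has density at least $\delta$. These cover all minority $n$-cells of $Q$. In each of them the density is at most $m\delta=1/2$. Therefore

$$\sum_{R\in\mathcal B(Q)}\ell(R)^s\le p(Q)/I.\tag{5.1}$$

*Step 2: two good cells.* Fix $k$ so large that $L^{-k}\le\delta/2$ and $4gL^{-k}/\delta\le c_0/2$. If $n\le k$, then $I\ge L^{-ks}$. So assume $n>k$.

By (5.1), the minorities of all the $k$-cells have total measure at most $L^{-k(d_H-s)}\le\delta/2$. Thus $E$ is the majority in at least $\delta m^k/2$ of the $k$-cells, and so is its complement. We can therefore choose $k$-cells $Q,Q'$ with opposite majorities and

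$$p(Q),\ p(Q')\le\frac{2I}{\delta m^k}.$$

*Step 3: a blocking family.* Let $\mathcal A$ consist of $\mathcal B(Q)$, $\mathcal B(Q')$, and one endpoint of each edge of $\partial E$. Then

$$\sum_{R\in\mathcal A}\ell(R)^s\le\frac4{\delta m^k}+I.$$

Move each member of $\mathcal A$ into $K$ by the homothety that takes its $k$-cell onto $K$. Then take all images under $\Gamma$. Call the resulting family $\mathcal A'$.

We claim $\mathcal A'$ is blocking. Otherwise some crossing $\xi$ in $G_{n-k}$ has no cell inside a member of $\mathcal A'$. By Lemma 5.1, the copies of $\Gamma\xi$ in all $k$-cells of $K$ form a connected subgraph of $G_n$. None of its cells lies inside a member of $\mathcal A$. It uses no edge of $\partial E$, so it lies entirely in $E$ or entirely in the complement. But it contains majority cells of both $Q$ and $Q'$, a contradiction.

Lemma 5.2 and the inequality $L^{ks}\le m^kL^{-k}$ now give

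$$c_0\le gL^{ks}\Big(\frac4{\delta m^k}+I\Big)\le\frac{c_0}2+gL^{ks}I.$$

Hence $I\ge c>0$, independently of $N$.

*Step 4: arbitrary sets.* Given any $E$ with $\mu(E)\le1/2$, apply the covering of Step 1 with $Q=K$, using the uniform bound $c$ in place of $I$. Since $s\le d_H$,

$$\mu(E)^{s/d_H}\le\sum_{R\in\mathcal B(K)}\ell(R)^s\le c^{-1}L^{-ns}|\partial E|.\qquad∎$$

### 5.3 Functions of bounded variation

By Proposition 5.3, $\lambda=d_H-s$. For $f\in L^1(X)$, let $f_Q$ be its mean on a cell $Q$, and let $f_n$ equal $f_Q$ on each $n$-cell $Q$. Summing over adjacent $n$-cells of $X$, put

$$V_n(f)=L^{-ns}\sum_{Q\sim Q'}|f_Q-f_{Q'}|.$$

Let $D$ be a $k$-cell and $n\ge k$. Apply Proposition 5.4 to the level sets of $f_n$, or to their complements, and integrate. This gives

$$\frac1{\mu(D)^2}\iint_{D\times D}|f_n(x)-f_n(y)|\,d\mu\,d\mu\le CL^{-(n-k)s}\sum_{\substack{Q\sim Q'\\ Q,Q'\subset D}}|f_Q-f_{Q'}|.\tag{5.2}$$

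The same holds when $D$ is a union of two adjacent $k$-cells. To see this, normalize $D=K\cup(K+e_1)$. Fold $LK$ onto $D$ by $x_1\mapsto\operatorname{dist}(x_1,4\mathbb Z)$ and $x_i\mapsto\operatorname{dist}(x_i,2\mathbb Z)$ for $i>1$. This map fixes $D$, and each edge has boundedly many preimages. Apply (5.2) on $LK$ to the pulled-back function.

Summing over $D$, we obtain for $k\le n$

$$V_k(f)\le CV_n(f),\qquad\|f_n-f_k\|_1\le CL^{-k\lambda}V_n(f).\tag{5.3}$$

**Proof of 1.** Let $L^{-k-1}<r\le L^{-k}$. Points at distance less than $r$ lie in $k$-cells sharing a vertex. Such cells are joined by a path of at most $2^d$ cells. The triangle inequality and (5.3) give

$$W_\lambda(f,r)\le C\big(L^{k\lambda}\|f-f_k\|_1+V_k(f)\big)\le C\liminf_{n\to\infty}V_n(f).\tag{5.4}$$

Conversely, bound $|f_Q-f_{Q'}|$ by the mean of $|f(x)-f(y)|$ over $Q\times Q'$. This gives $V_n(f)\le CW_\lambda(f,r)$ whenever $3\sqrt d\le rL^n\le3\sqrt d\,L$. So $\liminf_nV_n(f)\le C\operatorname{Var}f$, and assertion 1 follows.

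**Proof of 2.** We have $W_\lambda(f,r)=\int_0^\infty W_\lambda(\mathbf 1_{\{f>t\}},r)\,dt$. Fatou's lemma gives one inequality, and assertion 1 gives the other.

**Proof of 3.** Let $E$ be a finite union of $n$-cells of $X$. Proposition 5.4, applied in $L^jK$ for large $j$, gives $\mu(E)^{s/d_H}\le CV_n(\mathbf 1_E)$. Integrating over the level sets of $|f_n|$ and using Minkowski's inequality gives $\|f_n\|_{d_H/s}\le CV_n(f)$. Let $n\to\infty$.

**The critical exponents.** If $f\in\mathbf B^{1,\alpha}$ with $\alpha d_W>\lambda$, then $\operatorname{Var}f=0$, so $f$ is constant by assertion 1. Thus $\alpha_1^\#\le\lambda/d_W$. It remains to prove density at the critical exponent.

Fix a $k$-cell $Q$. For $n\ge k$, remove $\Sigma_n(Q)$ from the graph of $n$-cells of $X$. Let $E_n$ be the union of $\Sigma_n(Q)$ and of the remaining components that contain a cell of $Q$. By separation, $Q\subset E_n\subset Q^*$. Every boundary edge has an endpoint in $\Sigma_n(Q)$, so

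$$V_n(\mathbf 1_{E_n})\le CL^{-ns}M_{n-k}\le CL^{-ks}.$$

By (5.3), $V_j(\mathbf 1_{E_n})\le CL^{-ks}$ for all $j\le n$. A weak-$*$ limit point $\phi_Q$ of $\mathbf 1_{E_n}$ therefore satisfies $\mathbf 1_Q\le\phi_Q\le\mathbf 1_{Q^*}$ and $\sup_jV_j(\phi_Q)<\infty$. By (5.4), $\phi_Q\in\mathbf B^{1,\lambda/d_W}$.

Let $S\subset X$ be compact. The function $\min(1,\sum\phi_Q)$, where the sum runs over the $k$-cells meeting $S$, also belongs to this class. It tends to $\mathbf 1_S$ in $L^1$ as $k\to\infty$. This proves density and completes Theorem C. ∎

## 6. Proof of Theorem D

A generalized diamond fractal is an inverse limit of metric graphs $D_i$, where $D_0$ is the circle [1]. All edges of $D_i$ have the same weight and the same length $l_i$, with $l_{i+1}\le l_i/2$. We use two facts from [1, 2].

- The projections onto $D_i$ are 1-Lipschitz and intertwine the heat semigroups.
- On each edge of $D_i$, with $i\ge1$, the function $P^{D_i}_tf$ is a sum of two terms. One is the lift of $P_t^{D_{i-1}}\bar f$, where $\bar f$ is the fibre average of $f$. The other is the Dirichlet heat evolution of $f-\bar f$ on that edge.

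Fix $t$. Let $\Lambda_i$ be the supremum of the Lipschitz constants of $P_t^{D_i}f$ over $\|f\|_\infty\le1$. On the circle, $\Lambda_0\le Ct^{-1/2}$.

Suppose $l_i\ge\sqrt t$. Parametrize the edges $e$ at a vertex by distance from it. Let $v_e$ be the heat solution on $e$, and let $\bar v$ be the average of the $v_e$. At the vertex, $\bar v$ satisfies the Neumann condition and $v_e-\bar v$ satisfies the Dirichlet condition. Even and odd reflection extend them to solutions of the heat equation on $(-l_i,l_i)$, bounded by $2$. The interior gradient estimate gives $|\partial_xv_e|\le Ct^{-1/2}$ on the half-edge next to the vertex. Hence $\Lambda_i\le Ct^{-1/2}$, regardless of the vertex degrees.

Suppose $l_i<\sqrt t$ and $i\ge1$. The decomposition above and the sine series give

$$\Lambda_i\le\Lambda_{i-1}+4\sum_{k\ge1}\frac{k\pi}{l_i}e^{-k^2\pi^2t/l_i^2}\le\Lambda_{i-1}+Cl_i^2t^{-3/2}.$$

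These increments sum to at most $Ct^{-1/2}$. So $\sup_i\Lambda_i\le Ct^{-1/2}$.

Intertwining proves the theorem for functions lifted from some $D_i$. A general bounded $f$ is the $L^2$ limit of its conditional expectations on the $D_i$, and these have no larger supremum norm. The Arzelà–Ascoli theorem completes the proof. ∎

Functions lifted from the circle show that the order $t^{-1/2}$ is optimal as $t\to0$.
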